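\documentclass{llncs}

\usepackage{proof}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\enc[2]{\{#1\}_{#2}}
\newcommand\spr[2]{\langle #1, #2 \rangle}
\newcommand\pub[1]{\mathsf{pub}(#1)}
\newcommand\sign[2]{\mathsf{sign}(#1,#2)}
\newcommand\blind[2]{\mathsf{blind}(#1,#2)}
\newcommand\val[1]{[\![#1]\!]}

\def\pubsym{\mathsf{pub}}
\def\signsym{\mathsf{sign}}
\def\blindsym{\mathsf{blind}}
\def\Dscr{{\cal D}}
\def\Lscr{{\cal L}}
\def\Nscr{{\cal N}}
\def\Rscr{{\cal R}}

\begin{document}

\pagestyle{plain}

\title{A Short Semantic Proof of the Reduction of Intruder Deduction to Elementary Deduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Tiu and Gor\'e proved that intruder deduction, for blind signatures
together with any disjoint combination of equational theories that are
convergent modulo associativity and commutativity (AC), reduces in
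polynomial time to elementary deduction in the individual theories.
Their proof goes through cut elimination and rule permutation in a
sequent calculus. We give a short proof in which no derivation is ever
transformed. When the obvious saturation procedure stops, we read off
a model of the deduction rules in which every candidate term that the
procedure missed is unknown to the intruder. The model consists of the
free algebras of the individual theories, placed on a common carrier,
with two default values for the cryptographic constructors. One
argument covers single theories and combinations, and it gives a
quadratic bound on the number of elementary deduction tests in terms
of the number of candidates.
\end{abstract}

\section{Introduction}

In the symbolic analysis of security protocols, an intruder is
described by rules for computing new messages from old ones. The
{\em intruder deduction problem} asks whether these rules lead from a
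finite set of messages $\Gamma$ to a message $M$. Since attacks often
exploit algebraic laws, such as those of exclusive-or or of Abelian
groups~\cite{Cortier06JCS}, the rules are applied modulo an equational
theory.

The usual decision procedure fixes a small set of candidate terms and
adds candidates to $\Gamma$ for as long as the rules
allow~\cite{Comon-Lundh03LICS,Chevalier03LICS}. The hard part is
{\em locality}~\cite{McAllester93}: one must show that a derivation
gains nothing by passing through other terms. Such a derivation may
build a large term, cancel parts of it by equations from several
theories, and then apply a rule such as unblinding,
$$
\infer{\Gamma \vdash \sign M K}
      {\Gamma \vdash \sign {\blind M R} K & \Gamma \vdash R}
$$
whose conclusion need not be a subterm of a premise. A syntactic proof
of locality has to remove these detours, and to track the subterms of
each theory through the rewrite steps of the others.

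Tiu and Gor\'e~\cite{TiuGore} organised this work by means of a
sequent calculus. They proved that intruder deduction with blind
signatures, under one AC convergent theory or a disjoint union of such
theories, reduces in polynomial time to {\em elementary deduction}, in
which the intruder may only apply the function symbols of a single
theory. The proof translates natural deduction into the sequent
calculus, shows that rewriting commutes with variable abstraction,
derives decomposition lemmas and cut elimination, permutes rules to
reach a normal form, and finally extracts a linear proof system.

We prove the same theorem by constructing a countermodel. Let $S$ be
the set of candidates. We add to $S$ an infinite set $P$ of values that
the intruder knows and an infinite set $Q$ of values that it does not.
After saturation, the free algebra of each theory splits into three
parts of exactly this kind, so all the theories can be interpreted on
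$S \cup P \cup Q$ simply by renaming elements. A constructor whose
result is not a candidate returns a fixed element of $P$ or of $Q$.
The deduction rules preserve knowledge in this model, and locality
follows. The theorem is due to Tiu and Gor\'e and the procedure is
standard. What we contribute is the proof, which adapts the
model-theoretic justification of the Nelson--Oppen method (see
Section~\ref{sec:rel}).

Section~\ref{sec:intruder} defines the two deduction problems.
Section~\ref{sec:model} constructs the model, and
Section~\ref{sec:dec} derives the reduction, which completes the proof
of the main theorem. Section~\ref{sec:examples} gives examples.
Section~\ref{sec:linear} is a supplement, showing that the same model
also yields the completeness of the linear systems in terms of which
\cite{TiuGore} states the reduction. The appendix contains all proofs
in full. No result of \cite{TiuGore} and no combination theorem is
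assumed.

\section{Intruder deduction under disjoint convergent theories}
\label{sec:intruder}

Messages, or {\em terms}, are built from a countably infinite set of
names, the unary constructor $\pubsym$, the binary constructors
$\signsym$, $\blindsym$, $\spr . .$ and $\enc . .$, and the symbols of
countable signatures $\Sigma_1,\ldots,\Sigma_n$, where $n \geq 1$ is
fixed. These signatures are pairwise disjoint and contain no
constructors. All messages are ground.

Each $\Sigma_i$ carries a possibly empty equational theory $E_i$,
presented by AC axioms for some of its binary symbols and a rewrite
system that is terminating and confluent modulo these axioms. As usual,
the rewrite rules are built from $\Sigma_i$ and variables, no left-hand
side is a variable, and every variable on the right of a rule occurs on
its left. We write $E$ for the union of the $E_i$, $\approx_E$ and
$\approx_{E_i}$ for equality in these theories, and $\equiv$ for
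equality modulo AC. Since the rules mention no names, equalities and
rewrite steps are preserved when names are replaced by terms.

A term is {\em normal} if no rewrite rule applies to it modulo AC. In
particular, names are normal. A {\em pure $E_i$-term} is built from
$\Sigma_i$ and names, and an {\em $E_i$-context} from $\Sigma_i$ and
holes. If $U \approx_{E_i} V$ are pure and $V$ is normal, then $U$
rewrites to $V$ modulo AC. This has two consequences, which are our
only uses of convergence:
\begin{description}
\item[N1] if $U$ is also normal, then $U \equiv V$;
\item[N2] every name that occurs in $V$ occurs in $U$.
\end{description}

\begin{figure}[t]
\centering
$\infer[id,\ M \in \Gamma]{M}{}$
\qquad
$\infer[\approx,\ M \approx_E N]{M}{N}$
\\[1em]
$\infer[f_I,\ f \in \Sigma_i]{f(M_1,\ldots,M_k)}{M_1 & \cdots & M_k}$
\qquad
$\infer[c_I,\ c \hbox{ a binary constructor}]{c(M,N)}{M & N}$
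\\[1.5em]
$\infer[p_E]{M}{\spr M N}$
\quad
$\infer[p_E]{N}{\spr M N}$
\quad
$\infer[e_E]{M}{\enc M K & K}$
\quad
$\infer[\blindsym_{E1}]{M}{\blind M K & K}$
\\[1em]
$\infer[\signsym_E]{M}{\sign M K & \pub K}$
\qquad
$\infer[\blindsym_{E2}]{\sign M K}{\sign {\blind M R} K & R}$
\caption{System $\Nscr$, with the prefix ``$\Gamma \vdash$'' left implicit.
The last two rows are the {\em elimination rules}.}
\label{fig:nat}
\end{figure}

The intruder is given by the natural deduction system $\Nscr$ of
\cite{TiuGore}, shown in Figure~\ref{fig:nat}, whose rules for blind
signatures come from \cite{Bernat06}. We write $\Gamma \Vdash_\Nscr M$
if $M$ is derivable from $\Gamma$. The intruder deduction problem is to
decide this relation. As in \cite{TiuGore}, its input is a finite set
$\Gamma$ of normal terms and a normal term $M$.

\begin{definition}
We write $\Gamma \Vdash_{E_i} M$ if $M \approx_{E_i} C[M_1,\ldots,M_k]$
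for some $E_i$-context $C$ and some $M_1,\ldots,M_k \in \Gamma$,
$k \geq 0$. Deciding this relation is the {\em elementary deduction
problem} for $E_i$.
\end{definition}

We shall pose this problem only for pure terms, obtained by the usual
abstraction of foreign subterms~\cite{Schmidt-Schauss89,Baader96JSC}.
Assign a name $a_T$ to every term $T$, in such a way that $a_T = a_U$
exactly when $T \equiv U$, and put
$$
T^i =
\begin{cases}
f(T_1^i,\ldots,T_k^i) & \hbox{if $T = f(T_1,\ldots,T_k)$ with $f \in \Sigma_i$,}\\
a_T & \hbox{otherwise.}
\end{cases}
$$
We apply this notation to sets elementwise, and abbreviate
$\Delta^i \Vdash_{E_i} T^i$ to $\Delta \Vdash_i T$. The next lemma
says that abstraction is sound, that it keeps normal terms apart, and
that fresh names do not help the intruder.

\begin{lemma}
\label{lm:abs}
Let $T$ and $U$ be normal terms and let $\Delta$ be a set of terms.
\begin{enumerate}
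\item If $\Delta \Vdash_i T$, then $T \approx_E C[T_1,\ldots,T_k]$ for
some $E_i$-context $C$ and some $T_1,\ldots,T_k \in \Delta$.
\item $T^i \approx_{E_i} U^i$ if and only if $T \equiv U$.
\item If $\Delta^i \cup X \Vdash_{E_i} T^i$, where $X$ is a set of
names occurring neither in $\Delta^i$ nor in $T^i$, then
$\Delta \Vdash_i T$.
\end{enumerate}
\end{lemma}

\section{Countermodels for $\Nscr$}
\label{sec:model}

Fix a finite set $S$ of normal terms that is closed under subterms. In
this section and the next, AC-equal terms are identified. This is
compatible with $\Vdash_\Nscr$ by the rule $\approx$, and with
$\Vdash_i$ by Lemma~\ref{lm:abs}(2). A term headed by a constructor
still determines that constructor and its arguments.

\begin{definition}
A set $\Delta \subseteq S$ is {\em closed in $S$} if it contains
\begin{description}
\item[C1] the conclusion of every elimination rule with premises in $\Delta$;
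\item[C2] every $T \in S$ that follows by $c_I$ from premises in $\Delta$;
\item[C3] every $T \in S$ such that $\Delta \Vdash_i T$ for some $i$.
\end{description}
\end{definition}

Let $\Delta$ be closed in $S$. Take two countably infinite sets $P$ and
$Q$, disjoint from each other and from $S$, and put
$$
A = S \cup P \cup Q, \qquad B = \Delta \cup P.
$$
The set $A$ is the carrier of our model and $B$ is the set of values
known to the intruder. Note that $B \cap S = \Delta$. We call an
interpretation $f^A : A^k \to A$ of a function symbol $f$
{\em faithful} if $f^A(T_1,\ldots,T_k) = f(T_1,\ldots,T_k)$ whenever
$T_1,\ldots,T_k$ and $f(T_1,\ldots,T_k)$ all belong to $S$.

As the signatures are disjoint, we can interpret each of them without
looking at the others.

\begin{lemma}
\label{lm:theory}
For each $i$, the symbols of $\Sigma_i$ have faithful interpretations
on $A$ which satisfy $E_i$ and under which $B$ is closed.
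\end{lemma}

The interpretation is a copy of the free algebra of $E_i$, in which $B$
corresponds to the subalgebra generated by $\Delta$ and infinitely many
fresh names. The fresh names serve only to give the parts outside $S$
the same cardinality for every $i$.

For the constructors, fix $p \in P$ and $q \in Q$. For a binary
constructor $c$ and $u,v \in A$, define
$$
c^A(u,v) =
\begin{cases}
c(u,v) & \hbox{if $u$, $v$ and $c(u,v)$ belong to $S$,}\\
p & \hbox{if the first case fails and $u,v \in B$,}\\
q & \hbox{otherwise.}
\end{cases}
$$
Let $\pubsym^A(v)$ be $\pub v$ if $v$ and $\pub v$ belong to $S$, and
$q$ otherwise. These interpretations are faithful by definition. They
are far from injective, but the value $p$ records all that an
elimination rule needs, namely that both arguments were already known.

\begin{lemma}
\label{lm:constr}
Read $c_I$ and the elimination rules in $A$, with $M,N,K,R$ ranging over
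$A$. If the premises of one of these rules lie in $B$, then so does its
conclusion.
\end{lemma}

Thus every term derivable from $\Delta$ has its value in $B$, while
every term of $S$ is its own value. This is the locality property that
we need.

\begin{theorem}
\label{thm:local}
If $\Delta$ is closed in $S$, $T \in S$ and $\Delta \Vdash_\Nscr T$, then
$T \in \Delta$.
\end{theorem}

\section{Saturation and decidability}
\label{sec:dec}

We use the same candidate terms as \cite{TiuGore}. Writing
$pst(\Gamma)$ for the set of proper subterms of members of $\Gamma$, let
$$
St(\Gamma) = \Gamma \cup pst(\Gamma) \cup \{\sign U V \mid U,V \in pst(\Gamma)\}.
$$
Sets of terms are represented as directed acyclic graphs (DAGs) with
shared subterms. The DAG for $St(\Gamma)$ is computable in polynomial
time from that for $\Gamma$, and is at most quadratically larger.

\begin{lemma}
\label{lm:St}
If $\Gamma$ is a finite set of normal terms, then so is $St(\Gamma)$.
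Moreover, $St(\Gamma)$ is closed under subterms, and it contains the
conclusion of any elimination rule whose first premise it contains.
\end{lemma}

To decide $\Gamma \Vdash_\Nscr M$, we proceed as follows.
\begin{enumerate}
\item Let $S := St(\Gamma \cup \{M\})$ and $\Delta := \Gamma$.
\item While one of C1, C2 and C3 demands a term $T \in S \setminus \Delta$,
add such a term to $\Delta$.
\item Accept if and only if $M \in \Delta$.
\end{enumerate}
The procedure adds only derivable terms, and by Theorem~\ref{thm:local}
it misses no derivable member of $S$. This gives the main theorem, for a
single theory when $n = 1$ and for combinations when $n > 1$.

\begin{theorem}
\label{thm:main}
Let $\Gamma \cup \{M\}$ be a finite set of normal terms and let $m$ be
the size of the DAG for $St(\Gamma \cup \{M\})$. Then
$\Gamma \Vdash_\Nscr M$ can be decided in time polynomial in $m$ with at
most $nm^2$ calls to $\Vdash_{E_1},\ldots,\Vdash_{E_n}$, each on a pure
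input of size at most $m$. In particular, if each $\Vdash_{E_i}$ is
decidable in time $O(g(m))$ on such inputs, then $\Vdash_\Nscr$ is
decidable in time $O(m^k g(m))$ for some constant $k$.
\end{theorem}

\section{Some examples}
\label{sec:examples}

\paragraph{Polynomial time theories.}
For the empty theory, elementary deduction is a membership test. For
exclusive-or and for Abelian groups, a pure term is a linear combination
of names, and elementary deduction is the solvability of a linear system
over $\mathbb{Z}/2\mathbb{Z}$ or over $\mathbb{Z}$. Both problems are in
\textsc{ptime} (see, e.g., \cite{Chevalier03LICS,Delaune06IPL}). So
Theorem~\ref{thm:main} gives a \textsc{ptime} procedure for blind
signatures with any fixed disjoint combination of these theories.

\paragraph{A run of the procedure.}
Let $E_1$ be the theory of exclusive-or $\oplus$, let $E_2$ be that of
an Abelian group operation $+$, and let
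$$
\Gamma = \{\, a,\ b,\ r \oplus (\spr a b + a),\ \sign{\blind d r}{k} \,\},
\qquad M = d.
$$
The procedure adds $\spr a b$ by C2 and $\spr a b + a$ by C3 for $E_2$.
It then adds $r$ by C3 for $E_1$, which sees $\spr a b + a$ as a name,
and $\sign d k$ by C1. Its only other additions are signatures formed by
C2, so $d$ is not derivable. In the countermodel the derivable term
$\spr r r$ has the value $p$, while $\pub k$, which would open the
signature on $d$, has the value $q$.

\section{Recovering the linear proof systems}
\label{sec:linear}

Tiu and Gor\'e state their reduction for a linear proof system
$\Lscr\Dscr$, called $\Lscr$ when $n = 1$, which they prove equivalent
to $\Nscr$. Our decision procedure has no need of this system. To cover
their formulation as well, we derive the equivalence from
Theorem~\ref{thm:local}.

The system works on terms as they are written, without identification
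modulo AC. A term is {\em guarded} if it is a name or is headed by a
constructor. A {\em cross-theory subterm} is a subterm headed by a
symbol of some $\Sigma_j$ that occurs as an argument of a symbol of some
$\Sigma_l$ with $l \neq j$. Write $\Theta \Vdash_\Rscr T$ if $T$ can be
built, by zero or more uses of $c_I$, from terms each of which is
$E$-equal to an $E_i$-context, for some $i$, filled with members of
$\Theta$. Then $\Gamma \Vdash_{\Lscr\Dscr} M$ means that the steps in
Figure~\ref{fig:linear} can enlarge $\Gamma$ to a set $\Theta$ with
$\Theta \Vdash_\Rscr M$.

\begin{figure}[t]
\centering
\begin{tabular}{l@{\qquad}l}
{\em Condition on the current set $\Theta$} & {\em Terms added}\\[2pt]
\hline\\[-8pt]
$\spr U V \in \Theta$ & $U$, $V$\\[2pt]
$\enc U K$ or $\blind U K$ is in $\Theta$, and $\Theta \Vdash_\Rscr K$ & $U$, $K$\\[2pt]
$\sign U K, \pub L \in \Theta$ and $K \equiv L$ & $U$\\[2pt]
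$\sign{\blind U R}{K} \in \Theta$ and $\Theta \Vdash_\Rscr R$ & $\sign U K$, $R$\\[2pt]
$U$ is a guarded or cross-theory subterm & \\
\quad of $\Theta \cup \{M\}$, and $\Theta \Vdash_\Rscr U$ & $U$
\end{tabular}
\caption{The left rules of $\Lscr\Dscr$, read bottom-up, for the goal $M$.}
\label{fig:linear}
\end{figure}

\begin{proposition}
\label{prop:linear}
Let $\Gamma \cup \{M\}$ be a finite set of normal terms. Then
$\Gamma \Vdash_{\Lscr\Dscr} M$ if and only if $\Gamma \Vdash_\Nscr M$.
Hence Theorem~\ref{thm:main} also holds for $\Vdash_\Lscr$ and
$\Vdash_{\Lscr\Dscr}$.
\end{proposition}

The sequent rules of \cite{TiuGore}, including cut, are sound for
$\Nscr$, and a linear derivation abbreviates a cut-free sequent
derivation. The admissibility of cut is therefore a further consequence
of the proposition.

\section{Conclusion and related work}
\label{sec:rel}

The reduction of intruder deduction to elementary deduction rests on two
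observations: the free algebras of the theories can be renamed so that
they agree on what the intruder knows (Lemma~\ref{lm:theory}), and two
default values suffice for the constructors (Lemma~\ref{lm:constr}). The
argument allows any number of AC symbols in each theory, and it does not
use termination or confluence of the union of the rewrite systems.

The closest work is that of Tiu and Gor\'e~\cite{TiuGore}, from which we
take the problem, the theorem and the set $St$. The journal version with
Dawson~\cite{TiuGoreDawson} keeps the route through cut elimination and
normal derivations, and the result is applied to locally stable theories
in \cite{Ayala13}. Arnaud, Cortier and
Delaune~\cite{Arnaud07frocos,Cortier12JAR}, building on Chevalier and
Rusinowitch~\cite{Chevalier05ICALP}, combine deduction procedures for
disjoint theories by saturating a set of subterms, and the procedure of
Section~\ref{sec:dec} follows the same plan. Their combination theorem
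does not assume convergence. It relies on a syntactic locality lemma,
proved by ordered rewriting and replacement of alien subterms. To apply
it here, one would also have to express the constructor rules by
destructors and decide the resulting theory of blind signatures
separately, as in \cite{Abadi06TCS}. The proof given here needs no
normal or minimal derivations, and no lemma that carries an abstraction
or a replacement through the normalisation of a mixed term.

The semantic ingredients have their own history. Merging models of
disjoint theories along a bijection is the standard justification of the
Nelson--Oppen method~\cite{Nelson79,Tinelli96}, and Baader and
Tinelli~\cite{Baader97CADE} used it for combined word problems. The link
between locality and the completion of partial models to total ones is
developed by Ganzinger~\cite{Ganzinger01}, following Evans and Burris,
and by Sofronie-Stokkermans~\cite{Sofronie05}. Selinger~\cite{Selinger01}
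used models as witnesses of secrecy. Obtaining cut admissibility from a
countermodel to a saturated sequent is a classical technique, associated
with Sch\"utte. The steps particular to the present proof are the use of
fresh names to make the bijections respect the intruder's subalgebras,
and the interpretation of the constructors that validates unblinding. We
know of no earlier proof of the reduction along these lines.

The construction depends on the signatures being disjoint, so, like
\cite{TiuGore}, it does not cover homomorphic encryption. It also deals
only with ground deduction, and we make no claim about deducibility
constraints for active intruders.

\appendix

\section{Proofs}

\subsection{Proofs for Section~\ref{sec:intruder}}

\begin{proof}[of Lemma~\ref{lm:abs}]
Let $\theta$ replace each name $a_V$ by a fixed term that is AC-equal to
$V$. Then $V^i\theta \equiv V$ for every term $V$. It follows that $T^i$
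and $U^i$ are normal, since $\theta$ would turn a rewrite step from one
of them into a rewrite step from $T$ or $U$.
\begin{enumerate}
\item Apply $\theta$ to $T^i \approx_{E_i} C[T_1^i,\ldots,T_k^i]$.

\item If $T^i \approx_{E_i} U^i$, then $T^i \equiv U^i$ by N1, and
applying $\theta$ gives $T \equiv U$. Conversely, an AC step in $T$
either takes place within an abstracted subterm, leaving its name
unchanged, or takes place above the abstracted subterms and is also an
AC step in $T^i$.

\item Let $W \approx_{E_i} T^i$, where $W$ is an $E_i$-context filled
with members of $\Delta^i \cup X$. If $\Delta$ is nonempty, replace the
names of $X$ in this equation by a member of $\Delta^i$. This changes
neither $T^i$ nor the members of $\Delta^i$, so $\Delta \Vdash_i T$. If
$\Delta$ is empty, then by N2 any name in $T^i$ would belong to $X$.
Hence $T^i$ contains no names, and is itself an $E_i$-context without
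holes. \qed
\end{enumerate}
\end{proof}

\subsection{Proofs for Section~\ref{sec:model}}

\begin{proof}[of Lemma~\ref{lm:theory}]
Let $F$ be the algebra of pure $E_i$-terms modulo $\approx_{E_i}$. It is
a countable model of $E_i$. By Lemma~\ref{lm:abs}(2) we may regard $S$
as a subset of $F$, identifying $T$ with the class of $T^i$. The
operations of $F$ are then faithful, because
$f(T_1,\ldots,T_k)^i = f(T_1^i,\ldots,T_k^i)$ for $f \in \Sigma_i$.

Split the names that do not occur in $S^i$ into two infinite sets $X$
and $Y$. Let $G$ be the subalgebra of $F$ generated by $\Delta$ and $X$.
It consists of the classes of the pure terms $W$ with
$\Delta^i \cup X \Vdash_{E_i} W$. By Lemma~\ref{lm:abs}(3) and C3,
$$
G \cap S = \Delta.
$$
By N2, a name is equal in $F$ only to terms in which it occurs. Hence
distinct names are distinct in $F$, those of $X$ lie in $G \setminus S$,
and those of $Y$ lie in $F \setminus (G \cup S)$. Both of these sets are
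therefore countably infinite. Rename their elements by bijections onto
$P$ and $Q$ respectively, leaving $S$ fixed. This turns $F$ into an
algebra on $A$, and its subalgebra $G$ into $B$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lm:constr}]
For $c_I$, let $u,v \in B$. Either $c^A(u,v) = p$, or else
$u,v \in B \cap S = \Delta$ and $c^A(u,v) = c(u,v)$ belongs to $S$, and
hence to $\Delta$ by C2.

The first premise of an elimination rule has the form $c^A(u,v)$. As it
lies in $B$, it is not $q$, which leaves two cases.
\begin{itemize}
\item Suppose $u,v \in S$ and the first premise is the term
$c(u,v) \in S$. In $\signsym_E$, the second premise $\pubsym^A(v)$ is
not $q$, so it is the term $\pub v \in S$. In $\blindsym_{E2}$, the
value $u = \blindsym^A(M,R)$ is neither $p$ nor $q$, so $M,R \in S$ and
$u = \blind M R$. In the other rules the second premise, if any, is $v$.
So in every case the premises are terms of $B \cap S = \Delta$ that
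match the rule as it stands in $\Nscr$. By C1 the resulting conclusion
lies in $\Delta$, and by faithfulness it is the conclusion computed
in $A$.

\item Suppose the first premise is $p$, so that $u,v \in B$. In every
rule except $\blindsym_{E2}$ the conclusion is $u$ or $v$, and the proof
for those rules is complete. In $\blindsym_{E2}$, both
$u = \blindsym^A(M,R)$ and $R$ lie in $B$. So $M \in B$ by the result
for $\blindsym_{E1}$, and $\signsym^A(M,v) \in B$ by the result for
$c_I$. \qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:local}]
Interpret the function symbols as above, each name in $S$ by itself, and
every other name by $q$. Every term $U$ then has a value
$\val U \in A$. By faithfulness and induction on terms, $\val U = U$ for
all $U \in S$.

By induction on derivations, $\Delta \Vdash_\Nscr U$ implies
$\val U \in B$. For $id$ this holds because $\Delta \subseteq B \cap S$.
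For $\approx$ it holds because $A$ satisfies every $E_i$, so that
$E$-equal terms have the same value. The rule $f_I$ is covered by
Lemma~\ref{lm:theory} and the remaining rules by Lemma~\ref{lm:constr}.
Therefore $T = \val T \in B \cap S = \Delta$. \qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:dec}}

\begin{proof}[of Lemma~\ref{lm:St}]
Subterms of normal terms are normal. So is $\sign U V$ for normal $U$
and $V$, since no rewrite rule applies at a constructor. Every proper
subterm of a member of $St(\Gamma)$ lies in $pst(\Gamma)$. This gives
closure under subterms, and it deals with all elimination rules except
$\blindsym_{E2}$. It also shows that
$\sign{\blind M R}{K} \in St(\Gamma)$ implies $M,K \in pst(\Gamma)$, and
hence $\sign M K \in St(\Gamma)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Every term added to $\Delta$ is derivable from $\Gamma$: by one further
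rule in the case of C1 or C2, and by Lemma~\ref{lm:abs}(1), $f_I$ and
$\approx$ in the case of C3. By Lemma~\ref{lm:St}, the set $S$ is as
required in Section~\ref{sec:model}, and C1 never demands a term outside
it. So the final set $\Delta$ is closed in $S$. If
$\Gamma \Vdash_\Nscr M$, then $\Delta \Vdash_\Nscr M$ because
$\Gamma \subseteq \Delta$, and $M \in \Delta$ by
Theorem~\ref{thm:local}. The procedure is thus correct.

For its cost, first compute the AC-classes of the nodes of the DAG, from
the leaves upwards. The class of a node with an AC symbol $\oplus$ is
determined by $\oplus$ and the multiset of the classes of its summands,
after nested occurrences of $\oplus$ are flattened. This multiset is the
sum of the contributions of the two children, and its multiplicities,
which are at most $2^m$, are stored in binary. The class of any other
node is determined by its label and the classes of its children. All
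this takes polynomial time, as does each subsequent test of C1 or C2.

A DAG for $S^i$, of size at most $m$, is obtained by turning each node
not labelled in $\Sigma_i$ into a leaf that names its class. The loop
searches a nonempty set $S \setminus \Delta$ at most $m$ times, and each
search tests C3 for at most $m$ terms and $n$ theories. Every such test
is one elementary deduction problem on a part of this DAG. \qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:linear}}

\begin{proof}[of Proposition~\ref{prop:linear}]
The relation $\Vdash_\Rscr$ is contained in $\Vdash_\Nscr$, and each step
in Figure~\ref{fig:linear} adds terms derivable in $\Nscr$. So
$\Gamma \Vdash_{\Lscr\Dscr} M$ implies $\Gamma \Vdash_\Nscr M$.

Conversely, let $\Gamma \Vdash_\Nscr M$. By Lemma~\ref{lm:St} the steps
never leave $St(\Gamma \cup \{M\})$, so they lead from $\Gamma$ to a set
$\Theta$ that no step enlarges. Let $S$ be the set of subterms of
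$\Theta \cup \{M\}$, and let
$$
\Delta = \{T \in S \mid \Theta \Vdash_i T \hbox{ for some } i\} \supseteq \Theta.
$$
By Lemma~\ref{lm:abs}, $\Delta$ is a union of AC-classes of $S$, and
$\Theta \Vdash_\Rscr T$ for every $T$ that is AC-equal to a member of
$\Delta$. It suffices to show that $\Delta$ is closed in $S$, for then
Theorem~\ref{thm:local} gives $M \in \Delta$. By the last step in
Figure~\ref{fig:linear},
\begin{quote}
$(*)$\quad every member of $\Delta$ that is guarded, or is a
cross-theory subterm of $\Theta \cup \{M\}$, belongs to $\Theta$.
\end{quote}

For C1, represent the premises by members of $\Delta$. By $(*)$ the
first premise lies in $\Theta$, as does the public key in the case of
$\signsym_E$. Any other premise satisfies the side condition on
$\Vdash_\Rscr$. So the corresponding step applies, and the conclusion
lies in $\Theta$. For C2, the conclusion is a guarded $T \in S$ with
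$\Theta \Vdash_\Rscr T$, so it lies in $\Theta$ by the last step.

For C3, suppose that $\Delta \Vdash_i T$ with $T \in S \setminus \Delta$.
Consider any $U \in \Delta$ with $\Theta \nVdash_i U$. It is not
AC-equal to $T$ or to a member of $\Theta$. By $(*)$, it is therefore
headed by a symbol of some $\Sigma_j$, and it is not AC-equal to a
cross-theory subterm of $\Theta \cup \{M\}$. Consequently, for each
$l \neq j$, the term $U^l$ is the name $a_U$, and this name occurs
neither in $\Theta^l$ nor in $T^l$. By N2, $\Theta \nVdash_l U$ for all
$l \neq j$. Since $U \in \Delta$, we must have $\Theta \Vdash_j U$, and
so $i \neq j$.

We have shown that every member of $\Delta^i$ is either elementarily
deducible from $\Theta^i$ or belongs to the set $X$ of names occurring
neither in $\Theta^i$ nor in $T^i$. Composing contexts gives
$\Theta^i \cup X \Vdash_{E_i} T^i$. By Lemma~\ref{lm:abs}(3),
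$\Theta \Vdash_i T$, which contradicts $T \notin \Delta$. \qed
\end{proof}

\end{document}
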